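# A parity proof of the Läuchli–Hu–Shen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Shen proved in ZF that $(2^{\mathscr O_n(\mathfrak a)})^{\aleph_0}=2^{\mathscr B_n(\mathfrak a)}$ for every infinite cardinal $\mathfrak a$ and every $n\ge1$, generalizing Läuchli's lemma. Their proof uses Ramsey's theorem and an iterated closure construction. We give a one-page proof from first principles: a family of small objects is coded by recording which large objects contain an odd number of its members. We also show that the base $2$ can be replaced by the cardinality of any abelian group.

## 1. Introduction

We work in ZF, without the axiom of choice. "Infinite" means "not finite". For a set $A$ of cardinality $\mathfrak a$, let

- $\operatorname{fin}(A)$ be the set of finite subsets of $A$;
- $\mathscr O_n(A)$ be the set of $n$-tuples of pairwise disjoint, possibly empty, finite subsets of $A$;
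- $\mathscr B_n(A)$ be the set of partitions of $A$ into finite blocks, exactly $n$ of which are not singletons.

Their cardinalities are written $\operatorname{fin}(\mathfrak a)$, $\mathscr O_n(\mathfrak a)$ and $\mathscr B_n(\mathfrak a)$. The following is the main theorem of Hu and Shen [2, Theorem 3.5].

**Theorem 1.** *For every infinite cardinal $\mathfrak a$ and every natural number $n\ge1$,*
$$\bigl(2^{\mathscr O_n(\mathfrak a)}\bigr)^{\aleph_0}=2^{\mathscr B_n(\mathfrak a)}.$$

### Previous work

Läuchli [4] proved in 1961 that $(2^{\operatorname{fin}(\mathfrak a)})^{\aleph_0}=2^{\operatorname{fin}(\mathfrak a)}$, which is essentially the case $n=1$; see also [1, Lemma 5.27]. Shen [5] extended the method to prove $2^{\operatorname{fin}(\mathfrak a)^n}=2^{[\operatorname{fin}(\mathfrak a)]^n}$, where $[X]^n$ is the set of $n$-element subsets of $X$. Hu and Shen extended it again to prove Theorem 1. Theirs is the only earlier proof of Theorem 1 that I know.

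These proofs code a family $X$ of small tuples by recording which large tuples contain *at least one* member of $X$. This determines only a closure $\alpha(X)\supseteq X$. One must therefore also code the error $\alpha(X)\setminus X$, then the error of the error, and so on. The main work is to show that this process terminates. In [2, Lemma 3.4] this is done by a descent argument with two applications of the product Ramsey theorem.

### What is new

We replace "at least one" by "an odd number". For suitable sizes this code loses no information, and a single count gives its inverse. The closure operators, the iteration, the termination lemma and Ramsey's theorem all become unnecessary. The complete proof is Section 2, and the only set-theoretic result it quotes is the Cantor–Bernstein theorem.

Section 3 derives the other cardinal equalities of [2]. Section 4 extends Theorem 1 to other bases, a result that I believe is new. The consistency results of [2] are a separate matter and are not treated here.

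Two ideas are kept from [2, 4, 5]: different pieces of information are stored at different sizes, and increasing sizes are used to remember the order of a tuple. The matrix behind our code is the set-inclusion matrix modulo $2$, which is well studied. For $n=1$, the injectivity in Lemma 2 also follows from Wilson's rank formula [6], and Krämer [3] studies when the transpose of such a matrix is a generalized inverse. We use neither result. Our contribution is the use of this code in place of Läuchli's construction.

## 2. Proof of Theorem 1

Fix an infinite set $A$ and $n\ge1$, and write $O=\mathscr O_n(A)$ and $B=\mathscr B_n(A)$. For $m=(m_1,\dots,m_n)\in\omega^n$, let
$$O_m=\{p\in O: |p_i|=m_i\text{ for all }i\}.$$
Write $p\sqsubseteq q$ if $p_i\subseteq q_i$ for all $i$. We regard $2=\{0,1\}$ as the field $\mathbb F_2$, and $2^X$ is the set of functions from $X$ to $2$.

**Lemma 2.** *Let $m\in\omega^n$ and $l=m+d$, where each $d_i$ is a power of two greater than $m_i$. For $f\in2^{O_m}$ define $\hat f\in2^{O_l}$ by*
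$$\hat f(q)=\sum_{r\in O_m,\ r\sqsubseteq q}f(r). \tag{1}$$
*Then $f\mapsto\hat f$ is injective.*

*Proof.* Let $p\in O_m$. Since $A$ is infinite, there is an $s\in O_{l+m}$ with $p\sqsubseteq s$. It suffices to show that
$$f(p)=\sum_{q\in O_l,\ p\sqsubseteq q\sqsubseteq s}\hat f(q). \tag{2}$$

Expand the right side using (1). Only terms $f(r)$ with $r\sqsubseteq s$ appear. Such a term appears once for each $q\in O_l$ satisfying $p_i\cup r_i\subseteq q_i\subseteq s_i$ for all $i$. Put $k_i=|p_i\cap r_i|$. To form $q_i$, we delete from $s_i$ any $m_i$ of its
$$(2m_i+d_i)-(2m_i-k_i)=d_i+k_i$$
points outside $p_i\cup r_i$. The $s_i$ are disjoint, so these choices are independent, and $f(r)$ appears $\prod_i\binom{d_i+k_i}{m_i}$ times.

Since $d_i$ is a power of two, $(1+x)^{d_i+k_i}=(1+x^{d_i})(1+x)^{k_i}$ in $\mathbb F_2[x]$. Since $d_i>m_i$, comparing coefficients of $x^{m_i}$ gives
$$\binom{d_i+k_i}{m_i}\equiv\binom{k_i}{m_i}\pmod 2.$$
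The right side is $1$ if $r_i=p_i$. Otherwise $k_i<m_i$ and it is $0$. So $f(r)$ appears an odd number of times exactly when $r=p$, which proves (2). ∎

For example, when $n=1$, $m=1$ and $l=3$, formula (2) reads $f(a)=\hat f(abc)+\hat f(abe)+\hat f(ace)$ for any four distinct points $a,b,c,e$.

*Proof of Theorem 1.* For $(j,m)\in\omega\times\omega^n$ define $l=l(j,m)\in\omega^n$ by
$$l_i=m_i+2^{\,i+j+m_1+\dots+m_n}\qquad(1\le i\le n).$$
The power of two exceeds $m_i$, so Lemma 2 applies, and this power is the leading binary term of $l_i$. It follows that $2\le l_1<\dots<l_n$. Also, $l$ determines $m$ (delete the leading binary terms) and then $j$. So the sets $O_{l(j,m)}$ are pairwise disjoint. Let $D$ be their union.

For $q\in O$ with all $|q_i|\ge2$, let $\pi(q)$ be the partition of $A$ whose non-singleton blocks are $q_1,\dots,q_n$. The map $\pi$ is onto $B$. It is injective on $D$, because tuples in $D$ list their blocks in strictly increasing order of size. We therefore have
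$$(2^O)^\omega\;\cong\;\prod_{j,m}2^{O_m}\;\hookrightarrow\;\prod_{j,m}2^{O_{l(j,m)}}\;\cong\;2^D\;\hookrightarrow\;2^B\;\hookrightarrow\;2^O\;\hookrightarrow\;(2^O)^\omega. \tag{3}$$
The two bijections come from the disjoint unions $O=\bigcup_mO_m$ and $D=\bigcup_{j,m}O_{l(j,m)}$. The four injections are, in order:

1. apply formula (1) in every factor;
2. transport along the injection $\pi{\restriction}D$ and extend by zero;
3. compose with the surjection $\pi$ and extend by zero;
4. form the constant sequence.

By the Cantor–Bernstein theorem, all the sets in (3) have the same cardinality. ∎

No choice is used, since every map in (3) is given by an explicit formula in $A$ and $n$. The tuple $s$ in Lemma 2 is not part of the code. It is picked for one $p$ at a time, and only to verify injectivity.

## 3. The other equalities

For completeness we derive the remaining equalities of [2], together with those of Läuchli and Shen. The use of Venn regions below is from [2]. Let $\mathscr B_{\rm fin}(A)=\bigcup_{k\in\omega}\mathscr B_k(A)$.

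**Corollary 3.** *For every infinite cardinal $\mathfrak a$ and every $n\ge1$:*

(a) $(2^{\mathscr B_n(\mathfrak a)})^{\aleph_0}=2^{\mathscr B_n(\mathfrak a)}$ *and* $(2^{\operatorname{fin}(\mathfrak a)})^{\aleph_0}=2^{\operatorname{fin}(\mathfrak a)}$;

(b) $2^{\operatorname{fin}(\mathfrak a)^n}=2^{[\operatorname{fin}(\mathfrak a)]^n}=2^{\mathscr B_{2^n-1}(\mathfrak a)}$;

(c) $2^{\operatorname{fin}(\operatorname{fin}(\mathfrak a))}=2^{\mathscr B_{\rm fin}(\mathfrak a)}$.

*Proof.* (a) By (3), the sets $(2^O)^\omega$, $2^O$ and $2^B$ are equinumerous. Also $\mathscr O_1(\mathfrak a)=\operatorname{fin}(\mathfrak a)$.

(b) Send $(x_1,\dots,x_n)\in\operatorname{fin}(A)^n$ to the tuple of its Venn regions
$$\bigcap_{i\in I}x_i\setminus\bigcup_{i\notin I}x_i\qquad(\varnothing\ne I\subseteq\{1,\dots,n\}),$$
with the sets $I$ in lexicographic order. This is a bijection onto $\mathscr O_{2^n-1}(A)$.

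If all the regions have at least two points, then the $x_i$ are distinct, and the regions are the non-singleton blocks of a partition that depends only on $\{x_1,\dots,x_n\}$. Thus a subset of $[\operatorname{fin}(A)]^n$ maps onto $\mathscr B_{2^n-1}(A)$. Also, forgetting the order maps a subset of $\operatorname{fin}(A)^n$ onto $[\operatorname{fin}(A)]^n$. Taking preimages and then using (3), we get
$$2^{\mathscr B_{2^n-1}(A)}\hookrightarrow2^{[\operatorname{fin}(A)]^n}\hookrightarrow2^{\operatorname{fin}(A)^n}\cong2^{\mathscr O_{2^n-1}(A)}\hookrightarrow2^{\mathscr B_{2^n-1}(A)}.$$

(c) The injections $2^{[\operatorname{fin}(A)]^n}\hookrightarrow2^{\mathscr B_{2^n-1}(A)}$ in (b) are defined uniformly in $n\ge1$. For $n=0$, both $[\operatorname{fin}(A)]^0$ and $\mathscr B_0(A)$ are singletons. Taking the product over all $n$ and extending by zero gives $2^{\operatorname{fin}(\operatorname{fin}(A))}\hookrightarrow2^{\mathscr B_{\rm fin}(A)}$. Conversely, sending a partition to its set of non-singleton blocks injects $\mathscr B_{\rm fin}(A)$ into $\operatorname{fin}(\operatorname{fin}(A))$. ∎

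## 4. Other bases

This section is not needed for Theorem 1. The code (1) makes sense over any abelian group. If it is stored at several sizes instead of one, it can be inverted by inclusion–exclusion.

**Theorem 4.** *Let $\mathfrak g$ be the cardinality of an abelian group $G$, not necessarily well-orderable. For every infinite cardinal $\mathfrak a$ and every $n\ge1$,*
$$\bigl(\mathfrak g^{\mathscr O_n(\mathfrak a)}\bigr)^{\aleph_0}=\mathfrak g^{\mathscr B_n(\mathfrak a)}.$$

*Proof.* For $f\in G^{O_m}$, define $\hat f(q)$ by (1) for all $q\in O$. Put $N=1+m_1+\dots+m_n$. We claim that, for any $d\in\omega^n$, the function $f$ is determined by the restriction of $\hat f$ to $\bigcup_{k=1}^NO_{m+kd}$.

Given $p\in O_m$, take $u^1,\dots,u^N\in O_d$ such that all the entries of $p,u^1,\dots,u^N$ are pairwise disjoint. For $I\subseteq\{1,\dots,N\}$, let $q^I\in O_{m+|I|d}$ be the coordinatewise union of $p$ and the $u^h$ with $h\in I$. Then
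$$\sum_I(-1)^{|I|}\hat f(q^I)=0.$$
Indeed, each $r\in O_m$ involves only $N-1$ points, so there is an $h$ such that $r$ shares no point with $u^h$. Adding $h$ to $I$, or removing it, changes the sign but does not affect whether $r\sqsubseteq q^I$. So the occurrences of $f(r)$ cancel in pairs. The term with $I=\varnothing$ is $\hat f(p)=f(p)$, and the claim follows.

Now go through the pairs $(j,m)\in\omega\times\omega^n$ in a fixed enumeration. For each pair, let $c$ be the least integer greater than $N$ and greater than all entries of the size vectors already reserved. Put $d=(c,2c,\dots,nc)$, reserve the vectors $m+kd$ for $1\le k\le N$, and let $D_{j,m}=\bigcup_{k=1}^NO_{m+kd}$.

Every reserved vector is strictly increasing with entries at least $2$, and the sets $D_{j,m}$ are pairwise disjoint. By the claim, $f\mapsto\hat f{\restriction}D_{j,m}$ is injective. Hence (3) holds with $G$ in place of $2$, with $D_{j,m}$ in place of $O_{l(j,m)}$, and with $D=\bigcup_{j,m}D_{j,m}$. The Cantor–Bernstein theorem completes the proof. ∎

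## References

1. L. Halbeisen, *Combinatorial Set Theory: With a Gentle Introduction to Forcing*, 2nd ed., Springer, 2017.
2. Y. Hu and G. Shen, *The finitary partitions with $n$ non-singleton blocks of a set*, arXiv:2411.05388 (2024).
3. H. Krämer, *Binary Moore–Penrose inverses of set inclusion incidence matrices*, Sém. Lothar. Combin. **45** (2001), Article B45d.
4. H. Läuchli, *Ein Beitrag zur Kardinalzahlarithmetik ohne Auswahlaxiom*, Z. Math. Logik Grundlagen Math. **7** (1961), 141–145.
5. G. Shen, *A choice-free cardinal equality*, Notre Dame J. Form. Log. **62** (2021), 577–587; arXiv:1912.12435.
6. R. M. Wilson, *A diagonal form for the incidence matrices of $t$-subsets vs. $k$-subsets*, European J. Combin. **11** (1990), 609–615.
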